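\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,mathrsfs,amsthm,paralist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\head}[1]{\medskip\noindent{\large\textbf{#1}}.\ }

\title{\textbf{Rigged games, ladders and the highest Elo rating}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the highest Elo rating that a group of players, all initially rated $0$, can produce by
rigging $k$ games. For the standard logistic system and an unlimited number of players, Shah
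\cite{shah} placed it between constant multiples of $k^{1/3}$ and $(k\log k)^{1/3}$. We close this
gap and find the exact constant: the highest rating is $(2.039\ldots+o(1))\,k^{1/3}$. Our main
result gives the constant explicitly for a general class of rating systems, together with its
dependence on the number $n$ of players in the window $n\asymp k^{1/3}$. Below this window the
answer for the logistic system is $\frac12(n-1)\log(k/n^3)+O(n)$. We also show that the order
$k^{1/3}$ holds if and only if the square root of the winner's gain is an integrable function of
the winner's lead.
\end{abstract}

\section{Introduction}

We write $\R_+=[0,\infty)$ and $(v)_+=\max(v,0)$. The notation $a\asymp b$ means that $a/b$ stays
between two positive constants. The letter $C$ stands for a finite constant that may change from
line to line and never depends on the number of players or of games.

Let $s:\R\to(0,\infty)$ be a nonincreasing function, called the \emph{gain function}. Each of
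$n\ge2$ players has a real rating, which is initially $0$. When a player rated $v$ beats a player
rated $v'$, their ratings become
\begin{equation}\label{game}
v+s(v-v')\qquad\text{and}\qquad v'-s(v-v').
\end{equation}
This is the rating system of Elo \cite{elo}. We are free to choose who plays and who wins each
game. Let $R(n,k)$ be the highest rating that can be produced with at most $k$ games, and let
$R(\infty,k)=\sup_nR(n,k)=R(2k,k)$. We determine the behaviour of these quantities as $k\to\infty$.
The introduction has three parts.

\smallskip\noindent
$-$ We describe the gain functions under study and review the known bounds, which are due to Shah
\cite{shah}, together with two related problems.

\smallskip\noindent
$-$ We introduce a cost function and a variational problem, which describe the optimal strategies.

\smallskip\noindent
$-$ We state the main result, Theorem \ref{t:main}, and two complements, and we comment on the
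proofs.

\head{The class of gain functions}
Our sharp results concern the following class.

\begin{definition}\label{d:S}
We denote by $\mathscr S$ the set of functions $s:\R\to(0,\infty)$ that are nonincreasing and
$\frac12$-Lipschitz.
\end{definition}

The Lipschitz condition says that the winner's lead after a game, namely $g+2s(g)$, is a
nondecreasing function of the lead $g$ before it.

\begin{example}\label{e:S}
The \emph{logistic} gain function $s(g)=1/(1+e^g)$ belongs to $\mathscr S$. So do the function
$K/(1+10^{g/400})$ used in chess, for $0<K\le347$, and the tail of the standard Gaussian law.
\end{example}

\head{Previous results}
The problem of estimating $R(n,k)$ was raised by Shah \cite{shah}, whose \emph{pot function} is
$\sigma(g)=s(-g)$. He solved it for $n=2$ up to an additive constant, gave upper and lower bounds
for all other $n$, and observed a transition at $n\asymp k^{1/3}$. Beyond the transition his bounds
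for the standard system are as follows.

\begin{theorem}[Shah \cite{shah}]\label{t:shah}
For the logistic gain function and $k\ge2$,
\[
C^{-1}k^{1/3}\le R(\infty,k)\le C\,(k\log k)^{1/3}.
\]
\end{theorem}

To our knowledge the order of magnitude of $R(\infty,k)$ has remained open.

The exponent $1/3$ is known in two related problems. Paterson, Peres, Thorup, Winkler and Zwick
\cite{overhang} proved that $k$ blocks cannot overhang a table by more than $Ck^{1/3}$, by studying
moves that redistribute mass inside an interval of length one; see Florescu, Peres and R\'acz
\cite{fpr} for such moves on graphs. In online carpooling, Ajtai et al.\ \cite{ajtai} showed that
$k$ requests among $n$ people can force an unfairness of order $\min(k^{1/3},n)$ on any
deterministic algorithm. Bansal, Prabhu, Singla and Sundaram \cite{bpss} recently proved a matching
upper bound. These results hold up to constant factors, and in both problems only points at a
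bounded distance can be pushed apart. Under \eqref{game} any two players can be pushed apart, and
we shall see that arbitrarily large gaps contribute to the leading constant.

\head{The cost of a ladder}
Let $s\in\mathscr S$. For $\gamma\in\R$ we define $q(\gamma)$ as the unique solution of
\begin{equation}\label{defq}
q(\gamma)=s\big(\gamma-q(\gamma)\big),\qquad\text{and we set}\qquad h=q(0).
\end{equation}
Our main assumption is
\begin{equation}\label{hyp}
\int_0^\infty\!\sqrt{s(g)}\dd g<\infty .
\end{equation}

\begin{definition}\label{d:c}
Let $s\in\mathscr S$ satisfy \eqref{hyp}. The \emph{cost function} $c$ is the largest convex
function on $\R_+$ such that $c(0)=0$ and $c\le1/q$. We set
$I=\int_0^\infty c(\gamma)^{-1/2}\dd\gamma$ and, for $\theta\in(0,\infty]$,
\begin{equation}\label{defPhi}
\Phi(\theta)=\sup\Big\{\frac12\int_0^\infty\!u(\gamma)\dd\gamma\ :\ 0\le u\le\theta,\quad
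\frac1{12}\int_0^\infty\!c(\gamma)u(\gamma)^3\dd\gamma\le1\Big\}.
\end{equation}
\end{definition}

Here is the meaning of these definitions; this paragraph is not used in the proofs. Call
\emph{ladder of step $\gamma$} a set of players whose ratings form an arithmetic progression of
difference $\gamma$. Suppose that, from top to bottom, each player takes $t$ points from the next
one. Each winner has just lost $t$ points and therefore leads by $\gamma-t$, so that $t=q(\gamma)$.
Carrying one point up one rung thus costs $1/q(\gamma)$ games. Different steps can be mixed along a
ladder, and a group of equally rated players is crossed for free, which lowers the cost to
$c(\gamma)$. Widening a ladder of $J$ players by $\mathrm d\gamma$ raises its top by about
$\frac12J\dd\gamma$ and takes about $\frac1{12}c(\gamma)J^3\dd\gamma$ games. Dropping players from
the bottom as the ladder widens, so that $J=k^{1/3}u(\gamma)$, leads to \eqref{defPhi}.

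By Lemma \ref{l:c} below, $I$ is finite and the supremum in \eqref{defPhi} is attained at
\begin{equation}\label{defu}
u_\theta=\min\big(\theta,\lambda c^{-1/2}\big),\qquad\text{where $\lambda>0$ is such that }
\int_0^\infty c\,u_\theta^3=12 .
\end{equation}

\head{Statement of the main results}
Our main theorem says that no strategy does asymptotically better than widening ladders.

\begin{theorem}\label{t:main}
Let $s\in\mathscr S$ satisfy \eqref{hyp}. If $n_k/k^{1/3}\to\theta\in(0,\infty]$, then
\begin{equation}\label{mainlim}
\lim_{k\to\infty}\frac{R(n_k,k)}{k^{1/3}}=\Phi(\theta).
\qquad\text{In particular,}\qquad
\lim_{k\to\infty}\frac{R(\infty,k)}{k^{1/3}}=\Big(\frac32\,I^2\Big)^{1/3}.
\end{equation}
\end{theorem}

The next result treats smaller groups. Its assumption holds for the three functions of Example
\ref{e:S}.

\begin{theorem}\label{t:few}
Let $s\in\mathscr S$, and assume that there is $a>0$ such that $s(g+a)\le\frac12s(g)$ for all
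$g\ge0$. Set $g_{n,k}=\inf\{g\ge0:s(g)\le n^3/k\}$. Then for all $n\ge2$ and $k\ge1$,
\[
\big|R(n,k)-\tfrac12(n-1)\,g_{n,k}\big|\le Cn .
\]
\end{theorem}

Finally, \eqref{hyp} is exactly the condition for the exponent $1/3$. No regularity is needed here.

\begin{theorem}\label{t:test}
Let $s:\R\to(0,\infty)$ be bounded and nonincreasing, and let $k\to\infty$.
\begin{compactenum}
\item[$(i)$] If \eqref{hyp} holds, then $R(\infty,k)\asymp k^{1/3}$.
\item[$(ii)$] If \eqref{hyp} fails, then $R(\infty,k)/k^{1/3}\to\infty$.
\item[$(iii)$] If $s(g)\asymp g^{-2}$ for $g\ge1$, then $R(\infty,k)\asymp k^{1/3}(\log k)^{2/3}$.
\end{compactenum}
\end{theorem}

\begin{example}[The standard system]\label{e:logistic}
Let $s(g)=1/(1+e^g)$. The inverse function of $1/q$ is $w\mapsto\log(w-1)+1/w$, which is increasing
and strictly concave on $(1,\infty)$. So $1/q$ is strictly convex. It follows that $c$ is linear on
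$[0,\gamma_*]$ and equal to $1/q$ on $[\gamma_*,\infty)$, where $\gamma_*$ maximizes
$\gamma q(\gamma)$. In the parametrization $\gamma=g+s(g)$, $q(\gamma)=s(g)$, we find
$\gamma_*=g_*+s_*$, where $s_*=s(g_*)$ and $g_*$ is the positive root of
\[
\big(1-s(g)\big)\big(g+2s(g)\big)=1 .
\]
Since $s'=-s(1-s)$,
\[
I=2\gamma_*\sqrt{s_*}+\int_{g_*}^\infty\!\sqrt s\,(1+s')\dd g
=2(g_*+s_*)\sqrt{s_*}+2\operatorname{artanh}\sqrt{s_*}-\tfrac23s_*^{3/2}.
\]
Numerically $g_*\approx0.829$, $s_*\approx0.304$ and $I\approx2.378$. Theorems \ref{t:main} and
\ref{t:few} give
\[
R(\infty,k)=(2.039\ldots+o(1))\,k^{1/3},\qquad
R(n,k)=\frac{n-1}2\log\frac k{n^3}+O(n)\quad\text{for }n^3\le k .
\]
Together with \eqref{mainlim}, this determines $R(n,k)$ up to a factor $1+o(1)$ as $k\to\infty$,
however $n$ depends on $k$.
\end{example}

\begin{remark}
The upper bounds are proved for a wider class of moves (Definition \ref{d:adm}), which contains
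every average of the two outcomes of a game. The three theorems therefore remain true if draws are
allowed.
\end{remark}

\head{Comments on the proofs}
Under a fixed schedule of games between neighbours, the partial sums of the ratings follow an
order-preserving recursion. We bound them from below, by induction, with explicit profiles that are
nearly parabolic. Inductive comparison with explicit profiles is the technique used for
distributional recursions by Auffinger and Cable \cite{ac} and by Chen, Duquesne and Shi \cite{cds}.

The upper bound uses the second moment of the ratings and the sum of their mutual distances. This
pair of quantities comes from \cite{overhang}, and the second moment also drives the proof in
\cite{bpss}. Two further ingredients lead to the exact constant. First, we apply these quantities
to the least upper bound, for majorization, of all past configurations. Second, we use all their
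linear combinations at once, each measured against a ladder fitted under the top of the final
configuration. No result of these papers is needed below.

\head{Organization of the paper}
Section \ref{s:prelim} collects the preliminary estimates. The last of them, Lemma \ref{l:crude},
already removes the logarithm from Theorem \ref{t:shah}. Section \ref{s:scheme} gives the scheme
behind all our lower bounds. In Section \ref{s:main} we deduce Theorem \ref{t:main} from two
technical statements, Propositions \ref{p:stage} and \ref{p:sharp}, which are proved in Sections
\ref{s:stage} and \ref{s:sharp}. Theorems \ref{t:few} and \ref{t:test} are proved in Section
\ref{s:other}.

\section{Preliminary estimates}\label{s:prelim}

\subsection{Basic properties of $q$, $c$ and $\Phi$}

Let $s\in\mathscr S$. The function $t\mapsto t-s(\gamma-t)$ has difference quotients in
$[\frac12,1]$, and it is nondecreasing and Lipschitz in $\gamma$. Hence \eqref{defq} defines a
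positive, continuous and nonincreasing function $q$. Moreover
\begin{equation}\label{qequiv}
t\le q(\gamma)\iff t\le s(\gamma-t),
\end{equation}
and
\begin{equation}\label{qbounds}
s(\gamma)\le q(\gamma)\le\min\big(h,s(\gamma-h)\big),\qquad\gamma\ge0 .
\end{equation}

\begin{lemma}\label{l:c}
Let $s\in\mathscr S$ satisfy \eqref{hyp}.
\begin{compactenum}
\item[$(i)$] Both $\gamma s(\gamma)$ and $\gamma q(\gamma)$ tend to $0$ as $\gamma\to\infty$. The
function $c$ is continuous and increasing.
\item[$(ii)$] For every $\gamma>0$ there are $\alpha\in[0,1]$ and $0\le\gamma_-\le\gamma\le\gamma_+$
such that
\[
\gamma=\alpha\gamma_++(1-\alpha)\gamma_-,\qquad
c(\gamma)=\alpha c(\gamma_+)+(1-\alpha)c(\gamma_-),\qquad c(\gamma_+)=1/q(\gamma_+),
\]
and either $\gamma_-=0$ or $c(\gamma_-)=1/q(\gamma_-)$.
\item[$(iii)$] $\int_0^\infty\sqrt s\le I\le2\int_0^\infty\sqrt q<\infty$.
\item[$(iv)$] $\Phi(\theta)=\frac12\int_0^\infty u_\theta$ for all $\theta\in(0,\infty]$, and
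$\lim_{\theta\to\infty}\Phi(\theta)=\Phi(\infty)=(\frac32I^2)^{1/3}$.
\end{compactenum}
\end{lemma}

\begin{proof}
Since $\sqrt s$ is monotone and integrable, $\gamma^2s(\gamma)\to0$. The same holds for $q$ by
\eqref{qbounds}. So $1/q$ lies above a linear function of positive slope, and above affine functions
of arbitrarily large slope that are nonpositive at $0$. Therefore $c>0$ on $(0,\infty)$ and
$c(\gamma)/\gamma\to\infty$. As $c$ is finite and convex with $c(0)=0$, this gives $(i)$.

The set $O=\{\gamma>0:c(\gamma)<1/q(\gamma)\}$ is open. The function $c$ is affine on each component
of $O$, for otherwise we could increase it by replacing a short arc of its graph with a chord. The
components are bounded because $c(\gamma)/\gamma\to\infty$. To get $(ii)$, take $\gamma_\pm$ to be
the endpoints of the component containing $\gamma$ if $\gamma\in O$, and take $\gamma_\pm=\gamma$
otherwise.

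On a component $(\gamma_-,\gamma_+)$ of $O$ we have
\[
\int_{\gamma_-}^{\gamma_+}c^{-1/2}
=\frac{2(\gamma_+-\gamma_-)}{\sqrt{c(\gamma_+)}+\sqrt{c(\gamma_-)}}
\le2(\gamma_+-\gamma_-)\sqrt{q(\gamma_+)}\le2\int_{\gamma_-}^{\gamma_+}\!\sqrt q .
\]
Outside $O$ we have $c^{-1/2}=\sqrt q$, and everywhere $c^{-1/2}\ge\sqrt q$. With \eqref{qbounds},
this proves $(iii)$.

By $(iii)$, the integral of $c\min(\theta,\lambda c^{-1/2})^3$ increases continuously from $0$ to
$\infty$ with $\lambda$, so $u_\theta$ is well defined. For each $\gamma>0$, the number
$u_\theta(\gamma)$ maximizes $u-c(\gamma)u^3/(3\lambda^2)$ over $0\le u\le\theta$. Integrating in
$\gamma$ shows that $u_\theta$ attains the supremum in \eqref{defPhi}. If $\theta=\infty$, then
$\lambda^3I=12$ and $\Phi(\infty)=\frac12\lambda I=(\frac32I^2)^{1/3}$. Finally
$\frac12\int\min(\theta,u_\infty)\le\Phi(\theta)\le\Phi(\infty)$, which completes the proof of $(iv)$.
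\end{proof}

\subsection{Basic properties of configurations and ladders}

A \emph{configuration} is a vector $x=(x_1\ge\dots\ge x_n)$ with sum $0$. For $0\le j\le n$ and
$v\in\R$ we set
\[
S_j(x)=x_1+\dots+x_j\qquad\text{and}\qquad V_x(v)=\sum_{i=1}^n(x_i-v)_+ .
\]
The sequence $S_j(x)$ is concave and nonnegative, and
\begin{equation}\label{dual}
V_x(v)=\max_{0\le j\le n}\big(S_j(x)-jv\big),\qquad S_j(x)=\min_{v\in\R}\big(V_x(v)+jv\big).
\end{equation}
Thus $V_x\le V_y$ if and only if $S_j(x)\le S_j(y)$ for all $j$. We then write $x\prec y$. This is
the majorization order \cite{moa}, and $0\prec x$ for every configuration $x$.

The functions $V_x$ are exactly the convex piecewise affine functions with integer slopes that equal
$-nv$ near $-\infty$ and $0$ near $+\infty$. So for any two configurations $x,y$ there is a
configuration $x\vee y$ such that $V_{x\vee y}=\max(V_x,V_y)$; this lattice structure is classical,
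see for instance \cite{cv}. The first coordinate of $x\vee y$ is $\max(x_1,y_1)$ and the last one is
$\min(x_n,y_n)$.

For $\gamma\ge0$ we define
\begin{equation}\label{defH}
H_\gamma(x)=\frac12\sum_{i=1}^nx_i^2-\gamma\sum_{j=1}^nS_j(x)
=\frac12\sum_{i=1}^n\big((x_i+\gamma i)^2-(\gamma i)^2\big).
\end{equation}
The two expressions agree because $\sum_jS_j(x)=-\sum_iix_i$.

\begin{lemma}\label{l:H}
Let $x\prec y$ and $\delta=V_y-V_x$. Then
$H_\gamma(y)-H_\gamma(x)\le\int_\R\delta-\gamma\max\delta$ for all $\gamma\ge0$.
\end{lemma}

\begin{proof}
For large $b$ we have $\int_{-b}^\infty V_x=\frac12\sum_ix_i^2+\frac12nb^2$, and likewise for $y$.
Hence $\int\delta=\frac12\sum_i(y_i^2-x_i^2)$. By \eqref{dual},
$\max\delta\le\max_j(S_j(y)-S_j(x))\le\sum_j(S_j(y)-S_j(x))$.
\end{proof}

We next fit a ladder of step $\gamma$ under the top of a configuration.

\begin{definition}\label{d:ladder}
Let $x$ be a configuration and $\gamma\ge0$. We set
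\[
\rho(\gamma)=\min_{1\le j\le n}\Big(\frac{S_j(x)}j+\frac{\gamma(j-1)}2\Big),
\]
and we denote by $J(\gamma)$ the smallest minimizer. For any minimizer $j$, let $z^{\gamma,j}$ be
the vector whose $i$-th coordinate is $\rho(\gamma)-\gamma(i-1)$ if $i\le j$, and $x_i$ if $i>j$. We
write $z^\gamma=z^{\gamma,J(\gamma)}$ and
\[
D(\gamma)=\frac1{12}\int_0^\infty(\beta-\gamma)_+\big(J(\beta)^3-J(\beta)\big)\dd\beta .
\]
\end{definition}

\begin{lemma}\label{l:ladder}
Let $x$ be a configuration and $\gamma\ge0$.
\begin{compactenum}
\item[$(i)$] For any minimizer $j$, the vector $z=z^{\gamma,j}$ is a configuration, $z\prec x$, and
$V_z=V_x$ outside $[x_j,x_1]$. Moreover $z^0=0$.
\item[$(ii)$] The function $J$ is nonincreasing and eventually equal to $1$. We have
$x_1=\frac12\int_0^\infty(J-1)$ and $\gamma(J(\gamma)-1)\le2x_1$.
\item[$(iii)$] $D(\gamma)\le H_\gamma(x)-H_\gamma(z^\gamma)$.
\end{compactenum}
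\end{lemma}

\begin{proof}
For $i\le j$ we have $z_1+\dots+z_i=i\rho(\gamma)-\frac12\gamma i(i-1)\le S_i(x)$, with equality if
$i=j$. It follows that $z_j\ge x_j$, that $z$ is a configuration and that $z\prec x$. If $v\le x_j$,
the first $j$ coordinates contribute $S_j(x)-jv$ to both $V_z(v)$ and $V_x(v)$. If $v\ge x_1$, both
functions vanish. Finally $\rho(0)=0$, so the largest coordinate of $z^0$ is $0$ and $z^0=0$. This
proves $(i)$.

The function $\rho$ is concave and piecewise affine, with right derivative $\frac12(J-1)$. It equals
$0$ at $0$ and $x_1$ for large $\gamma$. This proves $(ii)$.

To prove $(iii)$, we follow $H_\gamma(z^\beta)$ as $\beta$ increases from $\gamma$ to a value at which
$z^\beta=x$. Consider an interval on which $J=j$. For $i\le j$, the derivative of $z_i^\beta$ is
$\frac{j+1}2-i$, and these derivatives have sum $0$. Also
$z_i^\beta+\gamma i=\rho(\beta)+\beta-(\beta-\gamma)i$. By \eqref{defH},
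\[
\frac{\mathrm d}{\mathrm d\beta}H_\gamma(z^\beta)
=(\beta-\gamma)\sum_{i=1}^ji\Big(i-\frac{j+1}2\Big)=(\beta-\gamma)\,\frac{j^3-j}{12}.
\]
It remains to check that the jumps are nonnegative. Suppose that $J$ jumps from $j$ to $j'<j$ at
$\beta>\gamma$. Both are minimizers at $\beta$, and the configuration jumps from $z=z^{\beta,j}$ to
$z'=z^{\beta,j'}$. We have $S_i(z')=S_i(z)$ for $i\le j'$ and $S_i(z')=S_i(x)\ge S_i(z)$ for
$i\ge j'$, so $z\prec z'$. The two vectors agree after index $j$ and have the same sum up to index
$j$, while $z_i+\beta i$ is constant for $i\le j$. The second expression in \eqref{defH} thus gives
$H_\beta(z')\ge H_\beta(z)$. Since $H_\gamma=H_\beta+(\beta-\gamma)\sum_iS_i$, we get
$H_\gamma(z')\ge H_\gamma(z)$.
\end{proof}

\subsection{Estimates on the record configuration}\label{s:record}

We fix $s\in\mathscr S$.

\begin{definition}\label{d:adm}
An \emph{admissible move} replaces two ratings at distance $g\ge0$ by two ratings with the same sum
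whose distance $G$ satisfies $G\le g+2s(g)$.
\end{definition}

Any game played with a gain function $\tilde s\le s$ is admissible. This is clear if the
higher-rated player wins. Otherwise $G=|2\tilde s(-g)-g|\le\max(g,2s(-g)-g)$, and
$s(-g)\le s(g)+g$ by the Lipschitz condition.

Consider a sequence of $k$ admissible moves, and let $x^0=0,x^1,\dots,x^k$ be the successive ratings,
sorted in nonincreasing order. We define the \emph{record configurations}
\[
y^l=x^0\vee\dots\vee x^l,\quad0\le l\le k,\qquad\text{and}\qquad x=y^k .
\]
Then $x_1$ and $x_n$ are the highest and the lowest ratings ever reached. Whenever a sequence of
moves is given, $J$, $D$ and $z^\gamma$ refer to this configuration $x$.

Let $g_l$ and $G_l$ be the distances between the two players of the $l$-th move before and after it.
Let $v_l$ be their mean rating and let $A_l=[v_l-\frac12G_l,v_l+\frac12G_l]$. A direct computation
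gives
\[
V_{x^l}(v)-V_{x^{l-1}}(v)=\max\big(|v-v_l|,\tfrac12G_l\big)-\max\big(|v-v_l|,\tfrac12g_l\big).
\]
If $G_l\le g_l$, then $y^l=y^{l-1}$. \emph{All sums over $l$ are therefore restricted to the moves
with $G_l>g_l$.} For such a move we set $t_l=\frac12(G_l-g_l)$, so that
\begin{equation}\label{trap}
0<t_l\le s(g_l)\le h,\qquad
V_{x^l}(v)-V_{x^{l-1}}(v)=\min\big(t_l,(\tfrac12G_l-|v-v_l|)_+\big).
\end{equation}
For $\gamma\ge0$ we also set
\[
w^l=y^l\vee z^\gamma,\qquad\delta_l^\gamma=V_{w^l}-V_{w^{l-1}},\qquad
\tau_l^\gamma=\max\delta_l^\gamma,\qquad E_l^\gamma=\int_\R\delta_l^\gamma-\gamma\tau_l^\gamma .
\]

\begin{lemma}\label{l:step}
Let $\gamma\ge0$.
\begin{compactenum}
\item[$(i)$] $\sum_l\delta_l^\gamma=V_x-V_{z^\gamma}$ and $D(\gamma)\le\sum_lE_l^\gamma$.
\item[$(ii)$] The function $\delta_l^\gamma$ is nonnegative and vanishes outside $A_l$. We have
$\tau_l^\gamma\le t_l$ and $E_l^\gamma\le\tau_l^\gamma(G_l-\tau_l^\gamma-\gamma)$.
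\item[$(iii)$] Every $\tau\in[0,t_l]$ satisfies $\tau\le q(G_l-\tau)$.
\end{compactenum}
\end{lemma}

\begin{proof}
We have $z^\gamma=w^0\prec w^1\prec\dots\prec w^k=x$. So $(i)$ follows from Lemma \ref{l:ladder}
$(iii)$ and Lemma \ref{l:H}.

Since $w^l=w^{l-1}\vee x^l$ and $x^{l-1}\prec w^{l-1}$, we have
$\delta_l^\gamma=(V_{x^l}-V_{w^{l-1}})_+\le V_{x^l}-V_{x^{l-1}}$. By \eqref{trap},
$\tau_l^\gamma\le t_l\le\frac12G_l$ and
$\delta_l^\gamma(v)\le\min(\tau_l^\gamma,(\frac12G_l-|v-v_l|)_+)$. The integral of the right-hand
side is $\tau_l^\gamma(G_l-\tau_l^\gamma)$, which proves $(ii)$.

If $0\le\tau\le t_l$, then $g_l\le G_l-2\tau$. Since $g+2s(g)$ is nondecreasing,
\[
G_l\le g_l+2s(g_l)\le G_l-2\tau+2s(G_l-2\tau).
\]
Thus $\tau\le s(G_l-2\tau)$, and \eqref{qequiv} gives $(iii)$.
\end{proof}

\begin{lemma}\label{l:crude}
Consider any sequence of $k\ge1$ admissible moves among any number of players.
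\begin{compactenum}
\item[$(i)$] If $f:\R_+\to\R_+$ is convex and $f(0)=0$, then
\[
\frac1{12}\int_0^\infty f(\beta)\big(J(\beta)-1\big)^3\dd\beta\le\sum_lt_lf(G_l).
\]
\item[$(ii)$] Assume \eqref{hyp} and set $f_0(\beta)=\beta+c((\beta-h)_+)$. Then
$\int_0^\infty f_0^{-1/2}<\infty$, and for every Borel set $B\subset\R_+$,
\[
\int_B(J-1)\le Ck^{1/3}\Big(\int_Bf_0^{-1/2}\Big)^{2/3}.
\]
\item[$(iii)$] Assume \eqref{hyp}. Then $\max(x_1,-x_n)\le Ck^{1/3}$.
\end{compactenum}
The constants only depend on $s$.
\end{lemma}

\begin{proof}
Lemma \ref{l:step} gives $D(\gamma)\le\sum_lt_l(G_l-\gamma)_+$. There is a measure $\mu$ on $\R_+$
such that $f(\beta)=\int(\beta-\gamma)_+\,\mu(\mathrm d\gamma)$. Integrating against $\mu$ and using
$(J-1)^3\le J^3-J$, we obtain $(i)$.

The function $f_0^{-1/2}$ is integrable because $I<\infty$. By Lemma \ref{l:step} $(iii)$,
$t_l\le q(G_l-t_l)$. Since $t_l\le\min(h,\frac12G_l)$,
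\[
t_lf_0(G_l)\le q(G_l-t_l)\big(2(G_l-t_l)+c(G_l-t_l)\big)\le2\sup_{\gamma\ge0}\gamma q(\gamma)+1 .
\]
Hence $\int f_0(J-1)^3\le Ck$ by $(i)$, and H\"older's inequality yields $(ii)$.

Taking $B=\R_+$ and using Lemma \ref{l:ladder} $(ii)$, we get $x_1\le Ck^{1/3}$. Changing the signs
of all ratings preserves admissibility, so the same bound holds for $-x_n$.
\end{proof}

\section{Proof of the main results}

\subsection{A general scheme for lower bounds}\label{s:scheme}

We fix $s\in\mathscr S$. In this section the games may be played with any gain function
$\tilde s\ge s$.

Let $x$ be a configuration and let $0=j_0<j_1<\dots<j_m\le n$. The $i$-th \emph{team} consists of
the $b_i=j_i-j_{i-1}$ players whose ranks in $x$ lie in $(j_{i-1},j_i]$. Players stay in their team
when their ratings change. For $P=(P_0,\dots,P_m)\in\R^{m+1}$ and $0<i<m$ we set
\[
\Gamma_i(P)=\frac{P_i-P_{i-1}}{b_i}-\frac{P_{i+1}-P_i}{b_{i+1}} .
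\]

\begin{theorem}\label{t:scheme}
Let $T\in\R^{m+1}$ satisfy $T_0=0$ and $T_m\le S_{j_m}(x)$, and let $t_1,\dots,t_{m-1}\in(0,h]$.
Assume that every index $0<i<m$ satisfies one of the following conditions.
\begin{compactenum}
\item[$(a)$] $b_i=b_{i+1}=1$, $t_i=q(\Gamma_i(T))$, and $t_{i'}=t_i$ for all
$i'\in\{i-1,i+1\}\setminus\{0,m\}$.
\item[$(b)$] $\Gamma_i(T)\le-3h$.
\end{compactenum}
Then from $x$ one can reach a configuration $x'$ such that $S_{j_i}(x')\ge T_i$ for $0\le i\le m$,
with a number of games at most
\[
\sum_{0<i<m}\Big(1+\frac{(T_i-S_{j_i}(x))_+}{t_i}\Big).
\]
\end{theorem}

\begin{proof}
Let $P_i$ be the current total rating of the first $i$ teams, so that $P_i=S_{j_i}(x)$ at the start.
Then $\Gamma_i(P)$ is the mean rating of team $i$ minus that of team $i+1$. To \emph{play at $i$}
means to let a lowest-rated member of team $i$ beat a highest-rated member of team $i+1$. The
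winner's lead is at most $\Gamma_i(P)$. So $P_i$ increases by at least $s(\Gamma_i(P))$, and the
other coordinates of $P$ do not change. In particular $P_0=T_0$ and $P_m\ge T_m$ at all times.

Choose $d_0>0$ such that initially $P_i\ge T_i-d_0$ for all $i$. Consider the pairs $(i,d)$ with
$0<i<m$, $d\in\{0,t_i,2t_i,\dots\}$ and $d<d_0$. We go through them by decreasing $d$, and by
increasing $i$ when $d$ is the same. At the pair $(i,d)$ we play once at $i$ if $P_i<T_i-d$, and
otherwise we do nothing. We show by induction that
\begin{equation}\label{induct}
P_i\ge T_i-d\quad\text{once the pair $(i,d)$ has been treated.}
\end{equation}
Suppose that this holds for all pairs before $(i,d)$. For $0<i'<m$, the smallest multiple of
$t_{i'}$ that exceeds $d$ has already been treated or is at least $d_0$. Hence, just before $(i,d)$,
\begin{equation}\label{before}
P_{i'}\ge T_{i'}-d-t_{i'},\qquad0<i'<m .
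\end{equation}
We may assume that $P_i<T_i-d$. Then $P_i=T_i-d-t_i+e$ with $0\le e<t_i$, and we must show that the
gain is at least $t_i-e$.

In case $(a)$, either $i=1$ or the pair $(i-1,d)$ has been treated, so $P_{i-1}\ge T_{i-1}-d$. Also
$P_{i+1}\ge T_{i+1}-d-t_i$. Therefore $\Gamma_i(P)\le\Gamma_i(T)-t_i+2e$. Since $s$ is nonincreasing
and $\frac12$-Lipschitz, the gain is at least $s(\Gamma_i(T)-t_i)-e=t_i-e$.

In case $(b)$, \eqref{before} and $P_i<T_i-d$ give $\Gamma_i(P)\le\Gamma_i(T)+2h\le-h$. The gain is
thus at least $s(-h)=h\ge t_i$. This proves \eqref{induct}.

At the end, $S_{j_i}(x')\ge P_i\ge T_i$. Since $P_i$ never decreases, a game is played at $(i,d)$
only if $d<T_i-S_{j_i}(x)$, which gives the bound on the number of games.
\end{proof}

The simplest application is the widening of a single ladder.

\begin{lemma}\label{l:widen}
Let $2\le m\le n$, $0\le\gamma<\gamma'$ and $\rho\in\R$, and set $Q(j)=\rho j-\frac12\gamma j^2$.
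Suppose that $S_j(x)\ge Q(j)$ for $0\le j\le m$. Then with at most
$m+(\gamma'-\gamma)m^3/(12s(\gamma'))$ games one can reach $x'$ such that
\[
S_j(x')\ge Q(j)+\tfrac12(\gamma'-\gamma)j(m-j),\qquad0\le j\le m .
\]
\end{lemma}

\begin{proof}
Take $j_i=i$ and $t_i=q(\gamma')\ge s(\gamma')$, and let $T_j$ be the right-hand side. Then
$\Gamma_i(T)=\gamma'$ and every index satisfies $(a)$. We conclude with
$\sum_j\frac12j(m-j)\le m^3/12$.
\end{proof}

The new lower bound has the same form as $Q$, with $\gamma'$ in place of $\gamma$. So the lemma can
be iterated, as long as $m$ does not increase.

\subsection{Proof of Theorem \ref{t:main}}\label{s:main}

Let $s\in\mathscr S$ satisfy \eqref{hyp}. We need two propositions. The first one says that a long
ladder can be widened at cost $c$ rather than $1/q$. It holds for games played with any gain
function $\tilde s\ge s$.

\begin{proposition}\label{p:stage}
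Let $\gamma,\ell>0$, $\rho\in\R$ and $p(\xi)=\rho\xi-\frac12\gamma\xi^2$. Let $f$ be a continuous
function on $[0,\ell]$ such that $f\le p$, with equality at $0$ and $\ell$. For large $N$, let $x$ be
a configuration of at least $\ell N$ players, depending on $N$, such that
$S_j(x)\ge N^2f(j/N)-o(N^2)$ uniformly in $0\le j\le\ell N$. Then with at most
\[
N^3c(\gamma)\int_0^\ell(p-f)+o(N^3)
\]
games one can reach $x'$ such that $S_j(x')\ge N^2p(j/N)-o(N^2)$ uniformly in $0\le j\le\ell N$.
\end{proposition}

The second one sharpens Lemma \ref{l:crude}. We use the notation of Section \ref{s:record}. Its
point is that the numbers $\tau_l^\gamma$ can be replaced by the numbers
$\tau_l:=\tau_l^0=\max(V_{y^l}-V_{y^{l-1}})$, which do not depend on $\gamma$.

\begin{proposition}\label{p:sharp}
Fix $\gamma\ge0$. As $k\to\infty$, uniformly over $n$ and over all sequences of $k$ admissible moves,
\[
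D(\gamma)\le\sum_l\tau_l\,(G_l-\tau_l-\gamma)_++o(k).
\]
\end{proposition}

The proofs are given in Sections \ref{s:stage} and \ref{s:sharp}. We first deduce the theorem.

\medskip\noindent\textbf{The lower bound.}
Since $R(n,k)$ is nondecreasing in $n$, Lemma \ref{l:c} $(iv)$ allows us to assume that
$\theta<\infty$. Let $0=\gamma_0<\gamma_1<\dots<\gamma_m$ and $\theta>\ell_1\ge\dots\ge\ell_m>0$
satisfy
\begin{equation}\label{budget}
\frac1{12}\sum_{i=1}^mc(\gamma_i)(\gamma_i-\gamma_{i-1})\ell_i^3<1 .
\end{equation}
Set $p_0=0$ and $p_i(\xi)=p_{i-1}(\xi)+\frac12(\gamma_i-\gamma_{i-1})\xi(\ell_i-\xi)$. Then
\[
p_i(\xi)=\rho_i\xi-\tfrac12\gamma_i\xi^2,\qquad\text{where}\quad
\rho_i=\frac12\sum_{i'\le i}(\gamma_{i'}-\gamma_{i'-1})\ell_{i'} .
\]
Let $N=k^{1/3}$. Starting from $0$, we apply Proposition \ref{p:stage} for $i=1,\dots,m$ in turn,
with $(\gamma,\ell,p,f)=(\gamma_i,\ell_i,p_i,p_{i-1})$. Since
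$\int_0^{\ell_i}(p_i-p_{i-1})=\frac1{12}(\gamma_i-\gamma_{i-1})\ell_i^3$, condition \eqref{budget}
ensures that at most $k$ games are used when $k$ is large. Let $0<\xi<\ell_m$ and
$j=\lfloor\xi N\rfloor$. The final configuration $x'$ satisfies
\[
x'_1\ge S_j(x')/j\ge N\big(\rho_m-\tfrac12\gamma_m\xi\big)-o(N).
\]
Letting $\xi\to0$, we get $\liminf_kR(n_k,k)/k^{1/3}\ge\rho_m$.

Now fix $\varepsilon\in(0,1)$, and take $\gamma_i=i/(\varepsilon m)$ and
$\ell_i=(1-\varepsilon)u_\theta(\gamma_i)$. The function $u_\theta$ is positive, bounded, continuous
and nonincreasing. By convergence of Riemann sums, \eqref{budget} holds for large $m$, and
$\rho_m\to\frac12(1-\varepsilon)\int_0^{1/\varepsilon}u_\theta$. Letting $\varepsilon\to0$ gives
$\liminf_kR(n_k,k)/k^{1/3}\ge\Phi(\theta)$.

\medskip\noindent\textbf{The upper bound.}
For each $k$, take a sequence of $k$ games among $n_k$ players during which the rating $R(n_k,k)$ is
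reached. Let $J_k$ be the corresponding function $J$ and set $U_k=(J_k-1)/k^{1/3}$. By Lemma
\ref{l:ladder} $(ii)$ and Lemma \ref{l:crude} $(iii)$, $U_k$ is nonincreasing and
\[
\frac{R(n_k,k)}{k^{1/3}}=\frac12\int_0^\infty U_k,\qquad
U_k(\gamma)\le\min\Big(\frac{n_k}{k^{1/3}},\frac C\gamma\Big).
\]
By Helly's theorem, there is a subsequence along which $\int U_k$ tends to its upper limit and $U_k$
converges pointwise on $(0,\infty)$ to a function $u$ with $0\le u\le\theta$. By Lemma \ref{l:crude}
$(ii)$, the integral of $U_k$ outside $[\varepsilon,1/\varepsilon]$ tends to $0$ with $\varepsilon$,
uniformly in $k$. Hence $\int U_k\to\int u$ along the subsequence.

Let $f(\beta)=\sum_i\mu_i(\beta-\gamma_i)_+$ be a finite sum with $\mu_i,\gamma_i\ge0$, such that
$f\le c$. By Proposition \ref{p:sharp},
\[
\frac k{12}\int_0^\infty fU_k^3\le\sum_i\mu_iD(\gamma_i)
\le\sum_l\tau_lf(G_l-\tau_l)+o(k)\le k+o(k).
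\]
The last inequality holds because $f\le1/q$ and $\tau_l\le q(G_l-\tau_l)$, by Lemma \ref{l:step}.
Fatou's lemma gives $\int fu^3\le12$. The function $c$ is an increasing limit of such functions $f$:
take the maximum of $0$ and of finitely many supporting lines. Therefore $\int cu^3\le12$, and
$\frac12\int u\le\Phi(\theta)$ by \eqref{defPhi}.

This proves the first limit in \eqref{mainlim}. The second one follows by taking $n_k=2k$ and using
Lemma \ref{l:c} $(iv)$. \qed

\subsection{Proof of Proposition \ref{p:stage}}\label{s:stage}

Let $\alpha$ and $\gamma_\pm$ be as in Lemma \ref{l:c} $(ii)$. We apply Theorem \ref{t:scheme} to a
profile whose step alternates between $\gamma_+$ and $\gamma_-$ on a scale $\sqrt N$.

\medskip\noindent\textbf{The profile.}
Set $L=\lfloor\ell N\rfloor$ and $B=\lfloor\sqrt N\rfloor$. We cut $\{1,\dots,L-1\}$ into consecutive
cells of $B$ indices and a remainder of fewer than $B$ indices. In each cell the first
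$\lfloor\alpha B\rfloor$ indices get type $+$ and the others get type $-$. The indices of the
remainder get type $+$. An index is \emph{exceptional} if it has a neighbour of the other type. There
are $O(\sqrt N)$ exceptional indices.

We set $e_j=-3h$ if $j$ is exceptional, and otherwise $e_j=\gamma_\pm$ according to the type of $j$.
Let $(Q_j)_{0\le j\le L}$ be the solution of
\[
2Q_j-Q_{j-1}-Q_{j+1}=e_j\quad(0<j<L),\qquad Q_0=0,\qquad Q_L=\min\big(S_L(x),N^2p(L/N)\big).
\]
The sum of $e_j-\gamma$ over a cell is $O(1)$. So all the partial sums of $e_j-\gamma$ are
$O(\sqrt N)$. It follows that any two increments of the sequence $Q_j-N^2p(j/N)$ differ by
$O(\sqrt N)$. This sequence vanishes at $j=0$, and it is $o(N^2)$ at $j=L$ because $f(\ell)=p(\ell)$.
Consequently
\begin{equation}\label{Qclose}
Q_j=N^2p(j/N)+o(N^2)\qquad\text{uniformly in }0\le j\le L .
\end{equation}

\medskip\noindent\textbf{The teams.}
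If $\gamma_-=0$, we delete the non-exceptional indices of type $-$. If $\gamma_->0$, we delete
nothing. Let $0=j_0<\dots<j_m=L$ be the remaining indices, including $0$ and $L$. We set
$T_i=Q_{j_i}$ and, for $0<i<m$, $t_i=q(\gamma_\pm)$ according to the type of $j_i$.

Since $e_j=0$ at deleted indices, $Q$ is affine on each interval $[j_{i-1},j_i]$. Therefore
$\Gamma_i(T)=e_{j_i}$. If $j_i$ is exceptional, condition $(b)$ of Theorem \ref{t:scheme} holds.
Otherwise each of $j_i-1$ and $j_i+1$ belongs to $\{0,L\}$ or has the same type as $j_i$. Neither is
deleted, and condition $(a)$ holds.

The theorem yields $x'$ such that $S_j(x')\ge Q_j$ at the remaining indices. By concavity of
$S_j(x')$, this extends to all $0\le j\le L$. In view of \eqref{Qclose}, $x'$ has the required
property.

\medskip\noindent\textbf{The number of games.}
By \eqref{Qclose}, $(Q_j-S_j(x))_+\le N^2(p-f)(j/N)+o(N^2)$ uniformly in $j$. The exceptional indices
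thus account for $O(N^{5/2})$ games. Set $c_j=c(\gamma_\pm)$ according to the type of $j$. Then
$1/t_i=c_{j_i}$ whenever $j_i$ is not exceptional. So the number of games is at most
\[
N^2\sum_{0<j<L}c_j\,(p-f)(j/N)+o(N^3).
\]
The average of $c_j$ over a cell is $\alpha c(\gamma_+)+(1-\alpha)c(\gamma_-)+O(1/B)=c(\gamma)+o(1)$.
Since $p-f$ is uniformly continuous and $B=o(N)$, the last sum is
$Nc(\gamma)\int_0^\ell(p-f)+o(N)$. \qed

\subsection{Proof of Proposition \ref{p:sharp}}\label{s:sharp}

For $\gamma=0$ the claim is contained in Lemma \ref{l:step}. We fix $\gamma>0$ and $L\ge1$, and we
let the constants depend on $s$, $\gamma$ and $L$. By Lemma \ref{l:crude} $(iii)$, there is
$M=Ck^{1/3}\ge1$ such that all coordinates of $x$ lie in $[-M,M]$. We set
\[
z=z^\gamma,\qquad b=x_{J(\gamma)},\qquad W_l=V_{y^l}-V_z .
\]
The functions $W_l$ are nondecreasing in $l$, and $\delta_l^\gamma=(W_l)_+-(W_{l-1})_+$.

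By Lemma \ref{l:ladder} $(ii)$, $J(\gamma)\le CM$. Hence $V_x(b)\le2MJ(\gamma)\le CM^2$. This has two
consequences. First, by Lemma \ref{l:step} $(i)$ and Lemma \ref{l:ladder} $(i)$,
\begin{equation}\label{total}
\sum_l\delta_l^\gamma=V_x-V_z\le CM^2\,\mathbf 1_{[b,M]} .
\end{equation}
Second, the functions $V_z$ and $V_{y^l}$ are convex, nonincreasing, nonnegative and at most $CM^2$
at $b$. Therefore
\begin{equation}\label{lip}
\text{every $W_l$ is $CM^{3/2}$-Lipschitz on $[b+\sqrt M,\infty)$.}
\end{equation}
Recall that $D(\gamma)\le\sum_lE_l^\gamma$ and that $E_l^\gamma\le\int\delta_l^\gamma$. We assign each
move to the first of the following cases that applies.

\medskip\noindent\textbf{Case 1:} $G_l>L$.
By Lemma \ref{l:step} $(ii)$ and \eqref{trap}, $E_l^\gamma\le t_lG_l\le G_l\,s(G_l-2h)$. These moves
contribute at most $k\varepsilon_L$, where $\varepsilon_L=\sup_{G>L}G\,s(G-2h)$.

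\medskip\noindent\textbf{Case 2:} $W_{l-1}\ge0$ on $A_l$.
On $A_l$ we have $\delta_l^\gamma=W_l-W_{l-1}=\delta_l^0$, and both functions vanish outside $A_l$.
So $\tau_l^\gamma=\tau_l$, and $E_l^\gamma\le\tau_l(G_l-\tau_l-\gamma)_+$ by Lemma \ref{l:step} $(ii)$.

\medskip\noindent\textbf{Case 3:} $A_l$ meets $(-\infty,b+\sqrt M]$.
Since $A_l$ has length at most $L$, the function $\delta_l^\gamma$ vanishes to the right of
$b+\sqrt M+L$. By \eqref{total}, these moves contribute at most $CM^2(\sqrt M+L)\le CM^{5/2}$.

\medskip\noindent\textbf{Case 4:} all other moves.
Here $A_l$ has length at most $L$, lies in $[b+\sqrt M,\infty)$, and contains a point at which
$W_{l-1}<0$. Since $W_l\le W_{l-1}+h$, \eqref{lip} shows that $W_l\le\eta$ on $A_l$, where
$\eta=CM^{3/2}$. Therefore, on the whole line,
\[
\delta_l^\gamma=\min\big((W_l)_+,\eta\big)-\min\big((W_{l-1})_+,\eta\big).
\]
The right-hand side is nonnegative for every move, and its sum over all moves telescopes. So the sum
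of $\delta_l^\gamma$ over the moves of Case 4 is at most $\eta$ everywhere. By \eqref{total} it
vanishes outside $[-M,M]$. These moves thus contribute at most $2M\eta\le CM^{5/2}$.

\medskip
Adding the four cases, we obtain
\[
D(\gamma)\le\sum_l\tau_l(G_l-\tau_l-\gamma)_++k\varepsilon_L+Ck^{5/6}.
\]
By Lemma \ref{l:c} $(i)$, $\varepsilon_L\to0$ as $L\to\infty$. This proves the proposition, and with
it Theorem \ref{t:main}. \qed

\subsection{Proofs of Theorems \ref{t:few} and \ref{t:test}}\label{s:other}

\noindent\textbf{Proof of Theorem \ref{t:few}.}
We write $g=g_{n,k}$ and begin with the lower bound. Starting from $Q=0$, we apply Lemma
\ref{l:widen} with $m=n$ and $(\gamma,\gamma')=((i-1)a,ia)$, for $i=1,\dots,r$. This produces a rating
of at least $\frac12(n-1)ra$. The $i$-th application uses at most $C_1n^3/s(ia)$ games, where $C_1$
only depends on $s$ and $a$. By the assumption on $s$, the total is at most $2C_1n^3/s(ra)$.

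Fix an integer $r_0\ge1$ with $2^{r_0-1}\ge2C_1$, and take $r=\lfloor g/a\rfloor-r_0$. If $r\ge1$,
then $(r+r_0-1)a<g$. So $s(ra)\ge2^{r_0-1}n^3/k$, and at most $k$ games are used. This gives
\[
R(n,k)\ge\tfrac12(n-1)\big(g-(r_0+1)a\big).
\]
If $r\le0$, the right-hand side is negative and the inequality is trivial.

For the upper bound we apply Lemma \ref{l:crude} $(i)$ to
\[
f(\beta)=\sum_{i\ge0}\frac{(\beta-2h-ia)_+}{s(ia)} .
\]
By \eqref{trap}, $t_l\le s(g_l)$ and $G_l-2h\le g_l$. Hence
\[
t_lf(G_l)\le\sum_{0\le i\le g_l/a}(g_l-ia)\frac{s(g_l)}{s(ia)}\le\sum_{j\ge0}(j+1)a\,2^{-j}=4a,
\]
so that $\int f(J-1)^3\le48ak$. Set $b=2h+3a$ and let $\beta\ge0$. The term $i=\lceil\beta/a\rceil$
shows that $f\ge a/s(\beta)$ on $[\beta+b-a,\beta+b]$. Since $J$ is nonincreasing,
\[
\big(J(\beta+b)-1\big)^3\le48\,k\,s(\beta)/a .
\]
For $\beta\ge g$ we have $ks(\beta)\le n^32^{-\lfloor(\beta-g)/a\rfloor}$. Thus
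$\int_{g+b}^\infty(J-1)\le Cn$. Since $J\le n$, Lemma \ref{l:ladder} $(ii)$ gives
$x_1\le\frac12(n-1)(g+b)+Cn$. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{t:test}.}
Let $K=\sup s$. Let $s_-(g)$ and $s_+(g)$ be the averages of $s$ over $[g,g+2K]$ and $[g-2K,g]$
respectively. Both functions belong to $\mathscr S$, and
\[
s(g+2K)\le s_-(g)\le s(g)\le s_+(g)\le s(g-2K).
\]
Games played with $s$ are admissible moves for $s_+$. Our lower bounds only rely on Theorem
\ref{t:scheme}, so those obtained for a function of $\mathscr S$ that lies below $s$ also hold for
$s$. If \eqref{hyp} holds for $s$, it holds for $s_\pm$. The two bounds of Section \ref{s:main} then
give $(i)$.

Suppose that \eqref{hyp} fails. For $A>0$ we set
$s_A(g)=\min\big(s_-(g),\frac12\log(1+e^{A-g})\big)$. This function belongs to $\mathscr S$, satisfies
\eqref{hyp}, and increases to $s_-$ as $A\to\infty$. By the lower bound of Section \ref{s:main} and
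Lemma \ref{l:c} $(iii)$,
\[
\liminf_{k\to\infty}\frac{R(\infty,k)}{k^{1/3}}
\ge\Big(\frac32\Big)^{1/3}\Big(\int_0^\infty\!\sqrt{s_A}\Big)^{2/3}.
\]
The right-hand side tends to $\infty$ with $A$, which proves $(ii)$.

We finally prove $(iii)$. We apply Lemma \ref{l:crude} $(i)$ to $s_+$ and $f(\beta)=\beta+\beta^2$.
By \eqref{trap}, $t_lf(G_l)\le C$, so $\int f(J-1)^3\le Ck$. Since $J$ is nonincreasing and
integer-valued, $J=1$ on $[Ck^{1/3},\infty)$. For $k\ge2$, H\"older's inequality gives
\[
x_1\le Ck^{1/3}\Big(\int_0^{Ck^{1/3}}\!\!\frac{\mathrm d\beta}{\sqrt{\beta+\beta^2}}\Big)^{2/3}
\le Ck^{1/3}(\log k)^{2/3}.
\]
Conversely, let $r\ge1$ and take $2^r$ players. Set $\gamma_0=0$ and $\gamma_i=2^i$ for $i\ge1$. We
apply Lemma \ref{l:widen} to $s_-$ with $(\gamma,\gamma',m)=(\gamma_{i-1},\gamma_i,2^{r+1-i})$, for
$i=1,\dots,r$. Each application uses at most $C8^r$ games and raises the lower bound on $S_1$ by at
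least $2^{r-2}$. Hence $R(\infty,k)\ge r2^{r-2}$ whenever $Cr8^r\le k$. For large $k$, the largest
such $r$ satisfies $r\asymp\log k$ and $2^r\asymp(k/\log k)^{1/3}$, which completes the proof. \qed

\end{document}
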